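\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Supp}{\operatorname{Supp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{setup}[thm]{Set-up}

\begin{document}

\title{Optimal exponents for polarised log Calabi--Yau surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a nef and big Weil divisor $H$ on an $\epsilon$-lc log Calabi--Yau surface has volume at least $c\epsilon^7$, and that $|mH|$ defines a birational map for every $m\geq C\epsilon^{-4}$. Here $c$ and $C$ are absolute constants. Both exponents are optimal. This settles two problems left open by P.~Bie.

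The main step is an inequality between the anti-canonical volume and the pseudo-effective threshold of $H$, which also has optimal order in $\epsilon$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are projective and defined over $\mathbb C$, and $\epsilon\in(0,1]$ is a real number. Weil divisors have integer coefficients. A \emph{log Calabi--Yau surface} is a surface pair $(X,B)$ such that $B\geq0$ is an $\Rr$-divisor and $K_X+B\equiv0$.

\medskip

\noindent\textbf{Volumes of Weil divisors}. By a theorem of C.~Birkar \cite[Theorem 1.1]{Bir23}, the volume of a nef and big Weil divisor $H$ on an $\epsilon$-lc log Calabi--Yau pair has a positive lower bound depending only on $\epsilon$ and the dimension. Our first theorem determines the order of this bound for surfaces.

\begin{thm}\label{thm: volume}
There is an absolute constant $c>0$ such that
$$H^2\geq c\epsilon^7$$
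for every $\epsilon$-lc log Calabi--Yau surface $(X,B)$ and every nef and big Weil divisor $H$ on $X$.
\end{thm}

P.~Bie proved this for del Pezzo surfaces of Picard number one, using their classification, and showed that the exponent $7$ is optimal there \cite[Theorem 1.2]{Bie26b}. In arbitrary Picard number he obtained a bound of order $\epsilon^9/(1+\log_2(1/\epsilon))$ and recorded the optimal exponent as open \cite[Theorem 1.4, Table 1.1]{Bie26b}. Combining his argument with his quadratic bound for anti-canonical volumes \cite[Theorem 1.1]{Bie26a} gives the exponent $8$.

\medskip

\noindent\textbf{Effective birationality}. The other exponent left open in \cite[Table 1.1]{Bie26b} concerns the linear systems $|mH|$.

\begin{thm}\label{thm: birational}
There are absolute constants $c,C>0$ such that the following hold for every $\epsilon$-lc log Calabi--Yau surface $(X,B)$ and every nef and big Weil divisor $H$ on $X$.
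\begin{enumerate}
\item The Seshadri constant of $H$ at a very general point is at least $c\epsilon^4$.
\item $|mH|$ and $|K_X+mH|$ define birational maps for every integer $m\geq C\epsilon^{-4}$.
\end{enumerate}
\end{thm}

Bie showed that $m$ of order $\epsilon^{-1}\max\{1,(H^2)^{-1/2}\}$ is sufficient \cite[Theorem 1.5]{Bie26b}. With the earlier volume bounds, this gives the exponent $5$ in general and $\frac92$ in Picard number one. Thus Theorem \ref{thm: birational} is new even in Picard number one. Other explicit estimates for polarised varieties can be found in \cite{Zhu23,Bie25}.

\medskip

\noindent\textbf{Anti-canonical volumes and pseudo-effective thresholds}. For a nef and big divisor $H$, we let
$$\tau(X,H):=\inf\{t\geq0\mid K_X+tH\text{ is pseudo-effective}\}.$$
Suppose that $-K_X$ is big. Then $H^2\geq\vol(-K_X)/\tau(X,H)^2$. The anti-canonical volume can be of order $\epsilon^2$ \cite[Theorem 1.1]{Bie26a}, and the threshold can be of order $\epsilon^{-3}$ \cite[Theorem 1.3]{Bie26b}. We show that these two extremes never occur together.

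\begin{thm}\label{thm: tradeoff}
There is an absolute constant $c>0$ such that
$$\vol(-K_X)\geq c\epsilon^4\,\tau(X,H)$$
for every $\epsilon$-lc log Calabi--Yau surface $(X,B)$ with $-K_X$ big and every nef and big Weil divisor $H$ on $X$.
\end{thm}

In particular, an $\epsilon$-lc del Pezzo surface with $-K_X\equiv qH$ for a Weil divisor $H$ satisfies $K_X^2\geq c\epsilon^4q$. One series of surfaces shows that all three theorems have optimal exponents.

\begin{ex}\label{ex: sharp}
Let $k\geq2$ be even, and let
$$X=\Pp(k^2-1,k^2+1,2k^3),\qquad H=\mathcal O_X(1),\qquad \epsilon=\frac1{k+1}.$$
Then there is an $\epsilon$-lc log Calabi--Yau pair $(X,B)$, and
$$H^2=\frac1{2k^3(k^4-1)},\qquad \tau(X,H)=2k^2(k+1),\qquad K_X^2=\frac{2k(k+1)^2}{k^4-1}.$$
Neither $|mH|$ nor $|K_X+mH|$ defines a birational map when $m<\frac12k^2(k^2-1)$. We check these statements in Section \ref{subsec: example}.
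\end{ex}

\medskip

\noindent\textbf{A question on general polarised surfaces}. We do not compute the constants $c$ and $C$. Also, Birkar's theorem only requires $H-K_X$ to be pseudo-effective, whereas our proof uses complements.

\begin{ques}
Do the conclusions of Theorems \ref{thm: volume} and \ref{thm: birational} hold for every $\epsilon$-lc surface $X$ and every nef and big Weil divisor $H$ such that $H-K_X$ is pseudo-effective?
\end{ques}

\medskip

\noindent\textit{Outline of the proofs}. Let $P$ be the positive part of $-K_X$. The main case is when $P$ is big and the anti-canonical model has a small log discrepancy. If $\tau(X,H)$ is large, then a contraction of $X$ has a cyclic quotient singularity of large order. This order is controlled by the lengths of the chains of $(-2)$-curves in the resolution. Such a chain has length at most of order $1/\epsilon$, and we need a better bound when $P^2$ is small.

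To get it, we find a ruled model on which the boundary differs from a non-klt complement of bounded index by a divisor with coefficients at most of order $P^2/\epsilon$ (Section \ref{sec: adapted}). We may multiply this difference by a large number $\lambda$ without losing effectivity. The result is a $\lambda\epsilon$-lc log Calabi--Yau pair, so the bound for the chain improves by the factor $\lambda$ (Section \ref{sec: chains}). This gives Theorems \ref{thm: tradeoff} and \ref{thm: volume}. For Theorem \ref{thm: birational}, a Seshadri constant much smaller than $\sqrt{H^2}$ comes from a fibration, and we estimate the degree of its fibres by adjunction.

\section{Preliminaries}

Our terminology follows \cite{KM98}. We write $a(E,V,\Delta)$ for the log discrepancy of a prime divisor $E$ over $V$. A pair is $\epsilon$-lc if all its log discrepancies are at least $\epsilon$. An \emph{lc place} is a divisor with log discrepancy $0$. Klt surfaces are $\Qq$-factorial, and the pushforward of a nef divisor by a birational morphism of such surfaces is nef.

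\begin{nota}
For non-negative quantities, $x\lesssim y$ and $y\gtrsim x$ mean that $x\leq Cy$ for an absolute constant $C$. In particular, $C$ does not depend on $\epsilon$. The pushforward of a divisor $D$ to a birational model $Z$ is denoted by $D_Z$.
\end{nota}

\subsection{Birationality and complements}

We use the next theorem only for $\delta=\frac1{13}$.

\begin{thm}[{\cite[Theorem 1.1]{Bir23}}]\label{thm: birkar}
For every $\delta>0$ there is a positive integer $m$ with the following property. If $V$ is a $\delta$-lc surface and $H$ is a nef and big Weil divisor such that $H-K_V$ is pseudo-effective, then $|mH|$ defines a birational map. In particular, $H^2\geq m^{-2}$.
\end{thm}

A pair $(V,\Delta)$ is \emph{$\Rr$-complementary} if there is an lc pair $(V,\Delta')$ with $\Delta'\geq\Delta$ and $K_V+\Delta'\sim_\Rr0$.

\begin{thm}[\cite{LS23,Sho00}]\label{thm: complement}
Let $S\neq0$ be a reduced divisor on a klt surface $V$. Suppose that $(V,bS)$ is $\Rr$-complementary for some $b>\frac{12}{13}$. Then there is an lc pair $(V,S^+)$ such that $S^+\geq S$ and $12(K_V+S^+)\sim0$.
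\end{thm}
\begin{proof}
The $\Rr$-complementary threshold of $S$ is $1$ by \cite[Theorem 1.3]{LS23}, and it is attained (see the proof of \cite[Theorem 7.2]{LS23}). So $(V,S)$ is $\Rr$-complementary and not klt. By \cite[Lemma 8.6]{LS23}, which rests on \cite[2.3]{Sho00}, there is an lc pair $(V,S^+)$ with $S^+\geq S$ and $n(K_V+S^+)\sim0$ for some $n\in\{1,2,3,4,6\}$.
\end{proof}

\subsection{Pseudo-effective thresholds}

\begin{lem}\label{lem: mmp}
Let $L$ be a nef and big $\Qq$-divisor on a klt surface $V$, and assume that $\tau:=\tau(V,L)>0$. Then there are a birational morphism $V\to V'$ and a Mori fibre space $V'\to T$ such that
\begin{enumerate}
\item $V\to V'$ is a sequence of extremal contractions that are $K$-negative and $(K+\tau L)$-non-positive, and
\item $K_{V'}+\tau L_{V'}$ is nef, and is numerically trivial over $T$.
\end{enumerate}
\end{lem}
\begin{proof}
The divisor $\tau L$ is $\Rr$-linearly equivalent to a klt boundary. Run a $(K_V+\tau L)$-MMP. Its steps are $K$-negative as $L$ is nef. On the output, $K+\tau L$ is semi-ample and not big, so it defines a morphism to a curve or a point. Now run a $K$-MMP over this base.
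\end{proof}

The following lemma and its corollary are due to Bie, with better constants \cite[Lemma 2.5, Theorem 1.3]{Bie26b}. We recall his argument.

\begin{lem}\label{lem: rank one}
Let $V$ be an $\epsilon$-lc del Pezzo surface of Picard number one. For a singular point $x$, let $r_x$ be the absolute value of the determinant of the intersection matrix of its minimal resolution.
\begin{enumerate}
\item $V$ has at most $4$ singular points, and its minimal resolution has at most $21/\epsilon$ exceptional curves.
\item If $x$ is not cyclic, then $r_x\leq4/\epsilon$. If $x$ is cyclic and its exceptional curves have log discrepancies $\alpha_1,\dots,\alpha_s$, then $r_x\leq1+\sum_{i=1}^s\alpha_i^{-2}$.
\item If $H$ is a Weil divisor and $K_V+\tau H\equiv0$ with $\tau>0$, then $\tau\leq4+\sum_xr_x$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The first statement is \cite[Theorem 1.1]{Bel09}. Let the exceptional curves over $x$ have self-intersections $-b_i$, log discrepancies $\alpha_i$, and valencies $v_i$ in the dual graph. Summing the adjunction formulas gives
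$$\sum(b_i-2)\alpha_i=\sum(2-v_i)(1-\alpha_i)\leq3.$$
So resolving $x$ decreases $K^2$ by $\sum(b_i-2)(1-\alpha_i)\leq3/\epsilon$. By Noether's formula there are at most $9+12/\epsilon$ exceptional curves.

(2) If $x$ is not cyclic, then $r_x$ times the log discrepancy of the fork is at most $4$. If $x$ is cyclic, then $r_x=\sum_{i=0}^s(\alpha_i\alpha_{i+1})^{-1}$, where $\alpha_0=\alpha_{s+1}=1$. See \cite[Lemmas 2.4, 2.5]{Bie26a} for these standard formulas. They imply (2).

(3) By Riemann--Roch \cite{Bla95}, $\chi(j):=\chi(\mathcal O_V(jH))$ is the sum of a quadratic polynomial and functions with periods $r_x$. Hence it satisfies a linear recurrence of order $3+\sum r_x$. By Kawamata--Viehweg vanishing, $\chi(j)=0$ for $-\tau<j<0$ and $\chi(0)=1$. Therefore $\tau-1<3+\sum r_x$.
\end{proof}

\begin{cor}\label{cor: cubic}
If $H$ is a nef and big Weil divisor on an $\epsilon$-lc surface $V$, then $\tau(V,H)\lesssim\epsilon^{-3}$.
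\end{cor}
\begin{proof}
We may assume that $\tau(V,H)>0$ and apply Lemma \ref{lem: mmp}. Then $V'$ is $\epsilon$-lc. If $T$ is a curve, then a general fibre lies in the smooth locus, so $\tau(V,H)\leq2$. Otherwise Lemma \ref{lem: rank one} applies.
\end{proof}

\subsection{Fibres with small self-intersection}

An adjunction argument of the following kind is also used for \cite[Theorem 1.5]{Bie26b}.

\begin{lem}\label{lem: fibre}
Let $V$ be an $\epsilon$-lc surface such that $-K_V$ is pseudo-effective. Let $f:Y\to V$ be a resolution with $K_Y+\Delta=f^*K_V$ and $\Delta\geq0$. Let $F$ be a general fibre of a fibration of $Y$ over a curve. If $F_V^2\leq\frac1{43}$, then either $60F_V$ is Cartier or $-K_V\cdot F_V\geq\epsilon$.
\end{lem}
\begin{proof}
The curve $F$ meets the exceptional locus transversally at points $p_1,\dots,p_s$. For the exceptional curve through $p_j$, let $\alpha_j\in[\epsilon,1]$ be its log discrepancy and $\theta_j\geq0$ its coefficient in $f^*F_V$. Then $\sum\theta_j=F_V^2$. The different of $(V,F_V)$ on the normalization $F$ is $\sum(1-\alpha_j+\theta_j)p_j$.

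Suppose that $\alpha_j>\theta_j$. Inversion of adjunction \cite[17.6]{Kol+92}, applied to the local branch given by $p_j$, shows that $(V,F_V)$ is plt near $f(p_j)$. This point is singular since $\alpha_j\leq1$. So it is a cyclic quotient singularity of some order $n_j\geq2$, and $\alpha_j-\theta_j=\frac1{n_j}$. If $\alpha_j\leq\theta_j$, then we let $n_j:=\infty$. In both cases $\frac1{n_j}\leq\alpha_j\leq\frac1{n_j}+\theta_j$.

Let $\chi:=2-2g(F)-\sum(1-\frac1{n_j})$. Since $F_V$ is nef,
$$0\leq-K_V\cdot F_V=2-2g(F)-\sum(1-\alpha_j)\leq\chi+\frac1{43}.$$
By the Hurwitz bound, a negative value of $\chi$ is at most $-\frac1{42}$. Thus $\chi\geq0$.

If $s=0$, then $F_V$ is Cartier. Otherwise $g(F)=0$. If $s\in\{1,2\}$, then $-K_V\cdot F_V\geq\alpha_1\geq\epsilon$. If $s=3$ and $n_1=n_2=2$ after reordering, then $-K_V\cdot F_V\geq\alpha_3\geq\epsilon$. In the remaining cases $n_j\leq6$ for all $j$, so $60F_V$ is Cartier.
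\end{proof}

\section{Set-up and reductions}

In this section, we fix a complement and treat the case when $-K_X$ is not big.

\begin{setup}\label{setup: basic}
We use the following notation.
\begin{enumerate}
\item $(X,B)$ is an $\epsilon$-lc log Calabi--Yau surface, $H$ is a nef and big Weil divisor on $X$, and $\tau:=\tau(X,H)$.
\item $-K_X=P_X+N$ is the Zariski decomposition, with nef part $P_X$.
\item $f:Y\to X$ is the minimal resolution, $P:=f^*P_X$, and $K_Y+\Gamma:=f^*(K_X+N)$. Thus $\Gamma\geq0$ and $K_Y+\Gamma+P\equiv0$.
\item $a(E):=a(E,Y,\Gamma)$ for any prime divisor $E$ over $Y$. Since $0\leq N\leq B$,
\begin{equation}\label{equ: a}
\epsilon\leq a(E)\leq a(E,X,0).
\end{equation}
\item $X\to X_0$ is the contraction of $\Supp N$, and $g:Y\to X_0$ is the induced morphism.
\end{enumerate}
The contraction in (5) is a sequence of $(K+(1+\eta)N)$-negative extremal contractions, for $0<\eta\ll1$. We have $K_Y+\Gamma=g^*K_{X_0}$. So $X_0$ is $\epsilon$-lc, $P=-g^*K_{X_0}$, and $P$ has degree zero on every component of $\Gamma$. Note also that $\tau H-P_X=(K_X+\tau H)+N$ is pseudo-effective.
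\end{setup}

If $X_0$ is $\frac1{13}$-lc, then so is $X$, and Theorem \ref{thm: birkar} will suffice. Otherwise we have the following.

\begin{lem}\label{lem: U}
In Set-up \ref{setup: basic}, assume that $X_0$ is not $\frac1{13}$-lc. Then there is a $\Qq$-divisor $U\geq0$ on $Y$ such that $U\equiv P$ and $\Gamma^+:=\Gamma+U$ has the following properties.
\begin{enumerate}
\item $(Y,\Gamma^+)$ is lc and $12(K_Y+\Gamma^+)\sim0$.
\item Every $E$ with $a(E)<\frac1{13}$ is an lc place of $(Y,\Gamma^+)$. In particular, $(Y,\Gamma^+)$ is not klt.
\item $\ord_EU=a(E)\geq\epsilon$ for every lc place $E$ of $(Y,\Gamma^+)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $V\to X_0$ extract exactly the finitely many divisors $E$ with $a(E)<\frac1{13}$, and let $S$ be their sum. The crepant pullback of $(X_0,B_{X_0})$ shows that $(V,bS)$ is $\Rr$-complementary for some $b>\frac{12}{13}$. Take $S^+$ as in Theorem \ref{thm: complement} and let $U:=g^*S^+_{X_0}$. Then $(Y,\Gamma^+)$ and $(V,S^+)$ have the same log discrepancies, which gives (1) and (2). Finally, $a(E)=a(E,Y,\Gamma^+)+\ord_EU$ gives (3).
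\end{proof}

\begin{prop}\label{prop: not big}
In Set-up \ref{setup: basic}, assume that $X_0$ is not $\frac1{13}$-lc and $P^2=0$. Then $H^2\gtrsim\epsilon^4$.
\end{prop}
\begin{proof}
Take $U$ and $\Gamma^+$ as in Lemma \ref{lem: U}. Some connected component of $U$ contains the centre of an lc place. Write it as $uG$, where $u>0$ and $G$ has coprime integer coefficients. Since $U$ is nef and $U^2=0$, the divisor $G$ has degree zero on each of its components. So $G$ is nef. Every component of $\Gamma$ is orthogonal to $U$, so it is contained in $\Supp G$ or disjoint from it. Hence $K_Y\cdot G=-(\Gamma+U)\cdot G=0$.

Contract $(-1)$-curves in $\Supp G$ as long as possible, and let $Y'$ be the resulting surface. These contractions are trivial for $G$ and for $K_Y+\Gamma$. Every component of $G':=G_{Y'}$ has non-negative $K_{Y'}$-degree, and hence degree zero. Thus $G'$ is an indecomposable curve of canonical type, and it has one of Kodaira's configurations \cite{Mum69}. Near $G'$, the divisor $\Gamma_{Y'}$ is supported on $G'$ and is orthogonal to all its components. So $\Gamma_{Y'}=\gamma G'$ and $\Gamma^+_{Y'}=(\gamma+u)G'$ there, for some $\gamma\geq0$.

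It follows that $\gamma+u$ is the lc threshold of $G'$. For every Kodaira configuration, this threshold is computed by a divisor $E$ with $\ord_EG'\leq6$. By Lemma \ref{lem: U}(3), $\epsilon\leq\ord_EU\leq6u$.

Since $P=f^*P_X$, the divisor $G$ is orthogonal to all $f$-exceptional curves. So $f^*H\cdot G$ is an integer, and it is positive as $H$ is big. Therefore
$$\tau H^2\geq H\cdot P_X\geq u(f^*H\cdot G)\geq\frac\epsilon6.$$
We conclude by Corollary \ref{cor: cubic}.
\end{proof}

The remaining case is described by the next set-up.

\begin{setup}\label{setup: big}
In addition to Set-up \ref{setup: basic}:
\begin{enumerate}
\item $X_0$ is not $\frac1{13}$-lc, and $U,\Gamma^+$ are as in Lemma \ref{lem: U}.
\item $P^2>0$. Thus $X_0$ is a weak del Pezzo surface, $Y$ is rational, and $P$ is semi-ample.
\item $\sigma:=1/\tau(Y,P)$ and $\mu:=P^2/\epsilon$.
\end{enumerate}
We have $\sigma\leq1$, because $K_Y+P\equiv-\Gamma$ is not big.
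\end{setup}

\section{Adapted models}\label{sec: adapted}

In this section, we work in Set-up \ref{setup: big} and find models of $Y$ on which $U$ is small.

\begin{defn}
Let $\pi:Y\to Z$ be a birational morphism to a smooth surface. Write it as a sequence of point blow-ups, with total exceptional divisors $e_i$. Then $P=\pi^*P_Z-\sum m_ie_i$ with $m_i\geq0$. We call the $m_i$ the \emph{multiplicities} of $\pi$.

We say that $\pi$ is \emph{admissible} if $m_i\leq\sigma$ for all $i$. We say that $\pi$ is \emph{adapted} if it is admissible, $Z$ is $\Pp^2$ or a Hirzebruch surface $\Ff_n$, and
$$P_Z\equiv-\sigma K_Z+tF$$
for some $t\geq0$. Here $F$ is a fibre of $\Ff_n$, and $t=0$ if $Z=\Pp^2$.
\end{defn}

Since $P$ is nef, the multiplicity at an infinitely near point is at most the multiplicity at the preceding point. For the same reason, the multiplicity at a point of a smooth curve $C\subset Z$ is at most $P_Z\cdot C$.

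\begin{lem}\label{lem: extend}
For every admissible morphism $Y\to Y_1$, there is a morphism $Y_1\to Z$ such that $Y\to Z$ is adapted.
\end{lem}
\begin{proof}
The divisor $K_Y+P/\sigma$ is the sum of the pullback of $K_{Y_1}+P_{Y_1}/\sigma$ and an effective exceptional divisor. Hence $K_{Y_1}+P_{Y_1}/\sigma$ is pseudo-effective and not big, so $\tau(Y_1,P_{Y_1})=1/\sigma$. Apply Lemma \ref{lem: mmp}.
\end{proof}

\begin{prop}\label{prop: adapted}
Let $\pi:Y\to Z$ be adapted. Then
$$\sigma\gtrsim\epsilon\qquad\text{and}\qquad P^2\gtrsim\sigma(\sigma+t).$$
In particular, $\epsilon\lesssim\sigma+t\lesssim\mu$.
\end{prop}
\begin{proof}
We have $P\equiv-\sigma K_Y+t\pi^*F+\sum(\sigma-m_i)e_i$ and $-K_Y\cdot P=(P+\Gamma)\cdot P=P^2$. Intersecting the first relation with $P$ gives
\begin{equation}\label{equ: P2}
P^2\geq2\sigma t+\sum m_i(\sigma-m_i).
\end{equation}
The second relation also gives
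\begin{equation}\label{equ: sum m}
\sum m_i=-K_Z\cdot P_Z-P^2\leq9\sigma+2t.
\end{equation}

\medskip

\noindent\textbf{Case 1}. $t\geq86\sigma$. By \eqref{equ: P2}, $P^2\geq2\sigma t\geq\sigma(\sigma+t)$. Let $F_0$ be the image on $X_0$ of a general fibre. Then $-K_{X_0}\cdot F_0=2\sigma$, and the Hodge index theorem gives
$$F_0^2\leq\frac{4\sigma^2}{P^2}\leq\frac{2\sigma}{t}\leq\frac1{43}.$$
By Lemma \ref{lem: fibre}, $2\sigma\geq\min\{\frac1{60},\epsilon\}$.

\medskip

\noindent\textbf{Case 2}. $t<86\sigma$. If $Z=\Ff_n$, then $\sigma(2-n)+t\geq0$ as $P_Z$ is nef, so $n<88$. Thus there are finitely many possibilities for $Z$. Fix a very ample divisor $A$ on each of them. Then
$$\sigma\lesssim U_Z\cdot A\lesssim\sigma.$$
Since $12\Gamma^+_Z\in|-12K_Z|$, the pairs $(Z,\Gamma_Z^+)$ form a bounded family. They are lc and not klt, so they have an lc place $E$ that appears after a bounded number of point blow-ups. As $U\leq\pi^*U_Z$, we get
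$$\epsilon\leq\ord_EU\leq\ord_EU_Z\lesssim\sigma.$$

It remains to show that $P^2\gtrsim\sigma^2$. Let $Y\to W\to Z$ be the factorization in which $W\to Z$ blows up exactly the points with $m_i>\sigma/2$. By \eqref{equ: sum m}, there are at most $362$ such points. So the number of components of $\Gamma^+_W$ and their intersection numbers are bounded. As $0\leq U_W\leq\Gamma_W^+$, there are finitely many possibilities for the intersection matrix of $\Supp U_W$.

Since $U_W$ is nef and big, its support is connected and this matrix has a positive eigenvalue. By the Perron--Frobenius theorem, the largest eigenvalue has an eigenvector with positive entries. Hence there is an integral divisor $G\geq0$ with the same support as $U_W$, such that $G\cdot C\geq1$ for every component $C$ of $U_W$. We choose the coefficients of $G$ in terms of the matrix only, so they are bounded.

The non-zero coefficients of $\Gamma^+_W\equiv-K_W$ are at least $\frac1{12}$. Some coefficient of $U_Z$ is $\gtrsim\sigma$, since $\Supp U_Z$ has bounded degree. Therefore
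$$-K_W\cdot P_W\gtrsim G\cdot U_W\gtrsim\sigma.$$
On the other hand, \eqref{equ: P2} and $\sigma\leq1$ give
$$-K_W\cdot P_W=P^2+\sum_{m_i\leq\sigma/2}m_i\leq P^2+\frac{2P^2}{\sigma}\leq\frac{3P^2}\sigma.$$
Thus $P^2\gtrsim\sigma^2$.
\end{proof}

\section{Chains of \texorpdfstring{$(-2)$}{(-2)}-curves}\label{sec: chains}

We first bound exceptional chains over an arbitrary log Calabi--Yau pair on a Hirzebruch surface. The estimate \eqref{equ: horizontal} in the proof is a weak form of \cite[Lemma 3.2]{Bie26a}.

\begin{lem}\label{lem: chain}
Let $0<\delta\leq1$, and let $(Z,\Theta)$ be a $\delta$-lc log Calabi--Yau surface with $Z=\Ff_n$. Let $W\to Z$ be a birational morphism from a smooth surface. Let $E_1,\dots,E_l$ be a chain of $(-2)$-curves on $W$ that are exceptional over $Z$, such that $a_i:=a(E_i,Z,\Theta)\leq1$ for all $i$. Then $l\leq17/\delta$.
\end{lem}
\begin{proof}
Each $E_i$ arises from blowing up a possibly infinitely near point $p_i$, and exactly one further point $q_i$ is blown up on it. Thus $E_i=e(p_i)-e(q_i)$ in terms of total exceptional divisors. The $q_i$ are distinct, as distinct curves have non-negative intersection. Since $E_i\cdot E_{i+1}=1$, we have $q_i=p_{i+1}$ or $q_{i+1}=p_i$. After reversing the chain if necessary, it follows that $q_i=p_{i+1}$ for all $i<l$.

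Let $W'\to Z$ blow up only $p_l$ and the points to which it is infinitely near. The crepant boundary is effective at every stage. Indeed, otherwise we would blow up a point where an effective boundary has multiplicity less than $1$. All divisors over that point, including $E_l$, would then have log discrepancy greater than $1$.

Let $\Theta^h$ denote the horizontal part of the crepant boundary on each of these surfaces, and let $h_i:=\mult_{p_i}\Theta^h$. It has degree $2$ on the fibres. On $Z$ we have $-K_Z\cdot\Theta^h\leq K_Z^2=8$. On $W'$, a component $C$ of $\Theta^h$ with coefficient $b\leq1-\delta$ satisfies
$$-2-C^2\leq K_{W'}\cdot C\leq-bC^2.$$
So $K_{W'}\cdot C\leq2/\delta$, and $K_{W'}\cdot\Theta^h\leq4/\delta$. Each blow-up increases $K\cdot\Theta^h$ by the multiplicity of $\Theta^h$ at its centre. Hence
\begin{equation}\label{equ: horizontal}
\sum h_i\leq8+\frac4\delta\leq\frac{12}\delta.
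\end{equation}

For $i\geq2$, the point $p_i$ lies on $E_{i-1}$ and on at most one other vertical curve. If $i\geq3$ and there is such a curve, then it passes through $p_{i-1}$ and it is not $E_{i-2}$. So there is an index $j\geq1$ such that $p_2,\dots,p_j$ lie on one further vertical curve $C$, while $p_{j+1},\dots,p_l$ lie on none.

For $2\leq i\leq j$ we have $a_i-a_{i-1}=a(C,Z,\Theta)-h_i\geq\delta-h_i$. Moreover, $\sum_{i=2}^jh_i\leq\Theta^h\cdot C\leq2$, where the intersection is taken on the surface containing $p_2$. Thus $(j-1)\delta\leq3$. For $i>j$ we have $a_i-a_{i-1}=1-h_i$, so $l-j\leq1+12/\delta$ by \eqref{equ: horizontal}. Adding the two bounds proves the lemma.
\end{proof}

\begin{prop}\label{prop: chain}
In Set-up \ref{setup: big}, let $Y\to Y'$ be a birational morphism to a smooth surface, and let $0<\alpha<\frac1{13}$. Let $E_1,\dots,E_l$ be a chain of $(-2)$-curves on $Y'$ such that $a(E_i)\leq\alpha$ for all $i$. Then
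$$l\lesssim\frac{\alpha+\mu}{\epsilon}.$$
\end{prop}
\begin{proof}
We have $\alpha\geq\epsilon$ by \eqref{equ: a}, and $\sigma\gtrsim\epsilon$ by Lemma \ref{lem: extend} and Proposition \ref{prop: adapted}. So we may assume that $l\geq12$ and $7\alpha/l\leq\sigma$.

\medskip

\noindent\textbf{Step 1}. We find a ruling that is compatible with the middle of the chain.

By Lemma \ref{lem: U}, $E_i$ has coefficient $1$ in $\Gamma^+_{Y'}$ and coefficient $a_i:=a(E_i)$ in $U_{Y'}$. Let $1<i<l$. By adjunction, $E_i$ meets no other component of $\Gamma^+_{Y'}$ than its two neighbours. Hence
$$0\leq P_{Y'}\cdot E_i=a_{i-1}-2a_i+a_{i+1}.$$
So $(a_i)$ is a convex sequence in $(0,\alpha]$. For $l/3<i\leq2l/3$, convexity gives
$$P_{Y'}\cdot E_i\leq\frac\alpha{i-1}+\frac\alpha{l-i}\leq\frac{7\alpha}l\leq\sigma.$$

Let $M$ be the union of these middle curves. All multiplicities of $Y\to Y'$ at points over $M$ are at most $\sigma$. Let $Y_1\to Y'$ blow up only those centres of $Y\to Y'$ that do not lie over $M$. Then $Y\to Y_1$ is admissible, and $M$ is still a chain of $(-2)$-curves on $Y_1$. Take $Y_1\to Z$ as in Lemma \ref{lem: extend}.

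If $Z=\Ff_n$, then $U_Z$ has degree $2\sigma$ on a fibre. On a section of self-intersection $n$, it has degree $\sigma(n+2)+t\leq4\sigma+2t$. If $Z=\Pp^2$, then $Y_1\to Z$ factors through $\Ff_1$. We replace $Z$ with $\Ff_1$, where both degrees are at most $3\sigma$. In either case, $Z$ is now a Hirzebruch surface and all coefficients of $U_Z$ are at most $4(\sigma+t)$.

At most two curves of $M$ are horizontal, because they have coefficient $1$ in $\Gamma^+_{Y_1}$. Each fibre of $Y_1$ has only one component that is not exceptional over $Z$. Therefore $M$ contains a chain of $l'\geq(l/3-6)/6$ curves that are exceptional over $Z$.

\medskip

\noindent\textbf{Step 2}. We change the boundary. Let
$$\lambda:=\frac1{12\max\{\alpha,4(\sigma+t)\}},\qquad\delta:=\lambda\epsilon\leq\frac1{12}.$$
The non-zero coefficients of $\Gamma^+_Z$ are at least $\frac1{12}$, and $\Supp U_Z\subset\Supp\Gamma_Z^+$. So $\Gamma^+_Z-\lambda U_Z\geq0$. For any prime divisor $E$ over $Y$,
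$$a(E,Y,\Gamma^+-\lambda U)=a(E,Y,\Gamma^+)+\lambda\ord_EU\geq\delta.$$
Indeed, either the first summand is at least $\frac1{12}$, or it is zero and $\ord_EU\geq\epsilon$.

Let $q$ be sufficiently large and divisible, and let $D\in|qP|$ be general. Put
$$\Theta:=\Gamma^+-\lambda U+\frac\lambda qD.$$
By Bertini's theorem, all log discrepancies of the sub-pair $(Y,\Theta)$ are at least $\delta$. Since $K_Y+\Theta\equiv0$, the pair $(Z,\Theta_Z)$ has the same log discrepancies. As $\Theta_Z\geq0$, it is a $\delta$-lc log Calabi--Yau surface. Moreover, $a(E_i,Z,\Theta_Z)=\lambda a_i\leq1$. By Lemma \ref{lem: chain} and Proposition \ref{prop: adapted},
$$l'\leq\frac{17}{\lambda\epsilon}\lesssim\frac{\alpha+\sigma+t}\epsilon\lesssim\frac{\alpha+\mu}\epsilon.$$
Since $l\leq18l'+18$ and $\alpha\geq\epsilon$, the proposition follows.
\end{proof}

\section{Proof of the main theorems}

We use the notation of Set-up \ref{setup: basic}.

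\subsection{Proof of Theorem \ref{thm: tradeoff}}

\begin{proof}
We have $\vol(-K_X)=P^2$. If $X_0$ is $\frac1{13}$-lc, then $P^2\gtrsim1$ by Theorem \ref{thm: birkar} applied to $-K_{X_0}$. In this case $X$ is $\frac1{13}$-lc, so $\tau\lesssim1$ by Corollary \ref{cor: cubic}. Thus we may work in Set-up \ref{setup: big}. We need to show that
\begin{equation}\label{equ: goal}
\tau\lesssim\mu\epsilon^{-3}.
\end{equation}
By Proposition \ref{prop: adapted}, $\mu\gtrsim\epsilon$, so the right-hand side is $\gtrsim\epsilon^{-2}$.

Apply Lemma \ref{lem: mmp} to $H$, and let $X\to X'\to T$ be the resulting morphisms. If $T$ is a curve, then $\tau\leq2$ and we are done. Otherwise $X'$ is a del Pezzo surface of Picard number one and $K_{X'}+\tau H_{X'}\equiv0$. For every $E$ we have
$$\epsilon\leq a(E)\leq a(E,X,0)\leq a(E,X',0).$$
The surface $Y$ dominates the minimal resolution $Y'$ of $X'$. By Lemma \ref{lem: rank one}, it is enough to prove that
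$$\sum_{i=1}^s\alpha_i^{-2}\lesssim\mu\epsilon^{-3}$$
for each cyclic quotient singularity of $X'$. Here $E_1,\dots,E_s\subset Y'$ is its exceptional chain and $\alpha_i:=a(E_i,X',0)$.

By Lemma \ref{lem: rank one}(1), the indices with $\alpha_i>\frac1{16}$ contribute $\lesssim\epsilon^{-1}$. For $\alpha=2^{-j}$ with $j\geq4$, let
$$I_\alpha:=\{i\mid\alpha/2<\alpha_i\leq\alpha\}.$$
This set is empty if $\alpha<\epsilon$. Let $b_i:=-E_i^2\geq2$. By adjunction,
$$\alpha_{i-1}-2\alpha_i+\alpha_{i+1}=(b_i-2)\alpha_i\geq0\qquad(1<i<s).$$
So $J:=\{i\mid\alpha_i\leq\alpha\}$ is an interval, and $I_\alpha$ is a union of at most two intervals. The sum of the second differences over the interior of $J$ is at most $2\alpha$. Hence at most $5$ indices in $I_\alpha$ have $b_i\geq3$, counting the two ends of $J$. The other indices in $I_\alpha$ form at most $7$ chains of $(-2)$-curves. By Proposition \ref{prop: chain}, $\#I_\alpha\lesssim(\alpha+\mu)/\epsilon$. Therefore
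$$\sum_{i=1}^s\alpha_i^{-2}\lesssim\frac1\epsilon+\sum_{\alpha=2^{-j}\geq\epsilon}\frac{\alpha+\mu}{\epsilon\alpha^2}\lesssim\frac1{\epsilon^2}+\frac\mu{\epsilon^3}\lesssim\frac\mu{\epsilon^3}.$$
This proves \eqref{equ: goal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm: volume}}

\begin{proof}
If $X_0$ is $\frac1{13}$-lc, then so is $X$, and $H^2\gtrsim1$ by Theorem \ref{thm: birkar}. By Proposition \ref{prop: not big}, we may therefore assume that $P^2>0$. Since $\tau H-P_X$ is pseudo-effective, Theorem \ref{thm: tradeoff} and Corollary \ref{cor: cubic} give
\[H^2\geq\frac{P^2}{\tau^2}\gtrsim\frac{\epsilon^4}\tau\gtrsim\epsilon^7.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm: birational}}

The passage from a small Seshadri constant to a fibration follows \cite{EL93,HK03}.

\begin{proof}
Let
$$\eta:=\min\left\{\frac{\sqrt{H^2}}{10},\ \frac\epsilon{\max\{\tau,1\}},\ \frac1{60}\right\}.$$
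By Theorem \ref{thm: volume} and Corollary \ref{cor: cubic}, $\eta\gtrsim\epsilon^4$.

(1) Suppose that the Seshadri constant at a very general point is less than $\eta$. Then there are an integer $n\geq1$ and a covering family of pointed integral curves $y\in C\subset Y$, such that $\mult_yC\geq n$ and $f^*H\cdot C<\eta n$. The inequality of Ein and Lazarsfeld \cite{EL93} states that $C^2\geq n(n-1)$ for such a family. By the Hodge index theorem,
$$n(n-1)\leq C^2\leq C_X^2\leq\frac{(H\cdot C_X)^2}{H^2}<\frac{n^2}{100}.$$
Thus $n=1$, $C^2=0$, and $C_X^2<\frac1{100}$. Distinct members of the family are disjoint, so its general members are general fibres of a fibration of $Y$.

Now apply Lemma \ref{lem: fibre}. If $60C_X$ is Cartier, then $H\cdot C_X\geq\frac1{60}$. Otherwise $\tau H\cdot C_X\geq-K_X\cdot C_X\geq\epsilon$. Both contradict $H\cdot C_X<\eta$.

(2) Let $m>4/\eta$. Let $\pi:\tilde X\to X$ be the blow-up of two very general points $x_1,x_2$, with exceptional curves $E_1,E_2$. By (1), $m\pi^*H-4E_i$ is nef and big for $i=1,2$. Hence so is
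$$L:=m\pi^*H-2E_1-2E_2.$$
Let $(D,\Delta)$ be $(mH,B)$ or $(K_X+mH,0)$. Then $(\tilde X,\pi^*\Delta)$ is klt and
$$\pi^*D-E_1-E_2\equiv K_{\tilde X}+\pi^*\Delta+L.$$
By Kawamata--Viehweg vanishing, $H^1(\tilde X,\pi^*D-E_1-E_2)=0$. So $|D|$ separates $x_1$ and $x_2$, and it defines a birational map.
\end{proof}

\subsection{Verification of Example \ref{ex: sharp}}\label{subsec: example}

As $k$ is even, the three weights are pairwise coprime. The formulas for $H^2$, $\tau(X,H)$, and $K_X^2$ follow. The fan of $X$ has the primitive rays
$$v_0=(0,-1),\qquad v_+=(k^2+1,k),\qquad v_-=(-(k^2-1),k)$$
in $\mathbb Z^2$. Let $A$ be the function that is linear on each cone and equals $1$ on these vectors. To see that $X$ is $\epsilon$-lc, we check that $A\geq\frac1{k+1}$ on non-zero lattice points.

On the cone spanned by $v_+$ and $v_-$, we have $A(x,y)=y/k\geq1/k$. Let $n=k^2\pm1$. A lattice point $(\pm x,y)$ in the cone spanned by $v_0$ and $v_\pm$ satisfies
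$$x\geq0,\qquad y\leq\frac{kx}n,\qquad A(\pm x,y)=\frac xn+\left(\frac{kx}n-y\right).$$
If $x=0$, then $A\geq1$. If $0<x<k$, then $y\leq0$, so $A\geq(k+1)/n$. If $x\geq k$, then $A\geq k/n$. All these values are at least $\frac1{k+1}$. We may take $B$ to be $\frac1q$ times a general member of $|-qK_X|$, with $q$ sufficiently large and divisible.

Finally, let $x,y,z$ be the homogeneous coordinates of $X$, and let $m<\frac12k^2(k^2-1)$. A monomial $x^iy^jz^l$ of degree $m$ has $i,j<k^2/2$ and $j-i\equiv m\pmod{k^2}$. So $j-i$ is determined by $m$, and the ratio of any two such monomials is a power of $(xy)^k/z$. Thus $|mH|$ is empty or its image has dimension at most one. The same holds for $K_X+mH\sim(m-2k^3-2k^2)H$.

\end{document}
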